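# Two-phase flow in porous media: exact limits of single-phase flow and a tricritical viscosity ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two immiscible fluids are driven through a porous medium, capillary forces may hold one of them at rest. The extent of this regime and the order of the transition out of it have been known from simulations and fits. We derive both for the Washburn network model, counting a point in parameter space as single-phase if some history makes it so. On the regular lattice the boundary is found in closed form in every dimension. On random lattices we find its exact asymptote at small capillary number. When the moving fluids are well mixed, the onset of two-phase flow at this boundary changes from continuous to first order at a tricritical viscosity ratio. The ratio lies between 2 and 3 on the regular lattice. It tends to 2 at small capillary number, independently of the disorder.

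## I. Introduction

The competition between viscous and capillary forces in a porous medium produces several distinct kinds of flow. For invasion processes these are collected in the diagram of Lenormand *et al.* [1], whose axes are the capillary number Ca and the viscosity ratio $M$. Steady flow has regimes of its own, which Avraam and Payatakes observed in etched networks [2]. Later experiments have examined the pressure needed to sustain such flow [3] and the mobilization of trapped ganglia and droplets [4,5].

Knudsen and Hansen [6] used a network simulator to map the regions in which only one fluid moves. They fitted the boundaries with exponentials in the saturation, and obtained their dependence on $M$ by assuming that only the viscosity of the moving fluid matters. From hysteresis loops they concluded that the transition is first order when the trapped fluid is much the more viscous, and continuous otherwise. They left open whether the two single-phase regions meet at small Ca.

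Recent simulations of the same type of model have located a glassy transition [7,8]. In that work the freezing of the interfaces is conjectured to be a kinetic arrest, whose position depends on the observation time. Analytical results exist for single tubes [9] and for bundles of independent tubes [10]. We know of no derivation of the boundary or of its order for a network.

A pinned state remembers how it was prepared, so a boundary requires a convention. In Ref. [6] a point counts as single-phase if either direction of a sweep leaves it so. We extend this convention to all histories. The resulting boundary depends only on the equations of the model, and we determine it without fitted input. It is an outer limit. A particular sweep can mobilize the trapped fluid much earlier, and we do not derive the curves measured in Ref. [6].

## II. Model

We use the network model of Refs. [6,11,12]. The nodes form a periodic cubic lattice of side $L$ in $d\ge2$ dimensions, and a tube $e$ runs from each node $x$ to each neighbor $x+e_i$. The pressure gradient is imposed along the diagonal $(1,\dots,1)$. In two dimensions this is the square lattice tilted by $45^\circ$.

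Let $\xi\in[0,1]$ be the relative position in a tube of radius $r$ and length $l$. Let $\chi_e(\xi)$ be the nonwetting fraction at $\xi$, and $s_e$ its mean over the tube. A meniscus has capillary pressure $(2\gamma/r)(1-\cos2\pi\xi)$, where $\gamma$ is the interfacial tension. The signed sum over all menisci is therefore

$$c_e=\pi P_e\int_0^1\chi_e(\xi)\sin2\pi\xi\,d\xi,\qquad P_e=4\gamma/r. \tag{1}$$

The flow rate $u_e$ obeys the Washburn equation

$$R_e\,\mu(s_e)\,u_e=\Delta p_e-c_e,\qquad \mu(s)=1+(M-1)s, \tag{2}$$

with $R_e=8\mu_{\rm w}l/\pi r^4$ and $M=\mu_{\rm nw}/\mu_{\rm w}$.

If the nonwetting fluid fills an arc of length $s$ centered at $\xi_0$, with positions taken modulo 1, then $c=P\sin\pi s\,\sin2\pi\xi_0$, as for a single bubble [9]. At fixed $s$, the integral (1) is largest when the fluid lies where the sine is largest, which is the arc with $\xi_0=1/4$. Hence any arrangement of bubbles satisfies

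$$|c_e|\le P_e\sin\pi s_e, \tag{3}$$

and an arc can realize every value in this range.

The pressure drop is $\Delta p_e=G(1+\nabla p)$, where $\nabla p=p(x)-p(x+e_i)$ and $p$ is periodic. Brackets denote averages over tubes. The mean drop $G$ adjusts so that the flux $J=\langle u\rangle>0$ stays fixed. Kirchhoff's law gives $\langle u\nabla p\rangle=0$, so

$$\langle\Delta p\rangle=G,\qquad \langle u\,\Delta p\rangle=GJ. \tag{4}$$

The nonwetting saturation is $S=\langle Vs\rangle$, where the tube volumes are normalized by $\langle V\rangle=1$.

We treat two kinds of network.

- In the *regular lattice* all tubes are equal, and we use units with $P=R=V=1$. The wetting capillary number, based on the pore area of a cross section, is then ${\rm Ca_w}=(r/2l)J$.
- In a *random network* the triples $(R_e,V_e,P_e)$ have a translation-invariant distribution with a finite range of dependence, and lie between positive constants. This covers independently displaced nodes with independently drawn ratios $r/l$, as in Ref. [6]. Statements about random networks hold almost surely as $L\to\infty$.

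A node rule decides how arriving fluid is shared among the outgoing tubes. Our results on single-phase flow hold for every volume-conserving rule. For two-phase flow we use the "democratic" rule of Ref. [13], in the limit of small time steps and without bubble merging. Each outgoing tube then receives the flux-weighted mean of the incoming compositions, and $\chi$ takes values in $[0,1]$.

## III. Phase diagrams

### A. Order parameter

The nonwetting fractional flow is $F=\langle su\rangle/J$. We also use the activity $A=\langle s|u|\rangle$. *Single-phase wetting flow* means $A=0$, so that all nonwetting fluid is at rest. A tube is *open* if $u_e\ne0$ and *blocked* otherwise.

Consider a stationary state under the democratic rule. The composition of an open tube is advected, so it is uniform along the tube, and $c_e=0$. Let $s(x)$ be the composition leaving node $x$, and $Q(x)$ the throughput of that node. Summing over open tubes, each directed along its flow from $x$ to $y$, we get

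$$\sum|u_e|\,[s(x)-s(y)]^2=0,$$

because the sums of $|u_e|s(x)^2$, $|u_e|s(x)s(y)$ and $|u_e|s(y)^2$ all equal $\sum_xQ(x)s(x)^2$. The composition is thus constant on every connected set of open tubes.

We call a stationary state *well mixed* if all open tubes carry the same composition, which is then $F$. This is automatic when the open tubes are connected. Single-phase states are the case $F=0$, whatever the node rule.

Let $J_+(F,S)$ be the supremum of the fluxes at which well-mixed states exist on arbitrarily large lattices. All smaller fluxes are possible too, since by Eq. (3) the capillary pressures can be scaled down at fixed fillings. The single-phase boundary is $J^*(S)=J_+(0,S)$.

### B. Diagram for the regular lattice

For $0\le F<S<1$ and every $d\ge2$, we show in Sec. IV that

$$J_+(F,S)=\max_{S\le a\le1}\frac{(a-S)\sin\pi a}{(a-F)\,[1+(M-1)F]}. \tag{5}$$

In particular,

$$J^*(S)=\max_{S\le a\le1}\Big(1-\frac Sa\Big)\sin\pi a. \tag{6}$$

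Setting the derivative to zero and writing $z=-\pi a\cot\pi a$ gives the parametric form

$$S=\frac{az}{1+z},\qquad J^*=\frac{\sin\pi a}{1+z},\qquad \tfrac12<a<1. \tag{7}$$

The curve decreases strictly from $J^*(0)=1$, and vanishes as $\pi(1-S)^2/4$ when $S\to1$.

Below this curve there are single-phase states that are stable for every $M$. Above it the activity has a positive lower bound at all times, for every initial condition.

Exchanging the fluids gives the boundary of single-phase nonwetting flow, $MJ=J^*(1-S)$. In terms of the volume-weighted capillary number of Ref. [6], the two boundaries are

$${\rm Ca}=\frac r{2l}\,\mu(S)\,J^*(S),\qquad {\rm Ca}=\frac r{2l}\,\frac{\mu(S)}M\,J^*(1-S). \tag{8}$$

The viscosity of the trapped fluid enters only through the definition of Ca. The assumption made in Ref. [6] is therefore exact for these boundaries, even where the transition is first order.

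Since $J^*$ is monotonic, the two boundaries cross exactly once, at a positive flux. For $M=1$ they cross at $S=1/2$ and $J\approx0.236$. Below the crossing the single-phase regions overlap and cover all saturations. No window of compulsory two-phase flow survives at small Ca.

The order of the transition across the curve (7) changes at

$$M_t=1+\frac1a\in(2,3), \tag{9}$$

as shown in Sec. V.

### C. Diagram for random networks

For every random network there are constants $\kappa,b>0$, independent of $M$ and $F$, such that for each fixed $F\in[0,1)$

$$J_+(F,S)=\frac{\kappa}{4b}\,\frac{(1-S)^2}{(1-F)\,[1+(M-1)F]}\,[1+o(1)],\qquad S\to1. \tag{10}$$

Disorder and dimension affect only the prefactor. Thus, at small Ca, single-phase flow is possible until the saturation of the moving fluid falls to a constant times ${\rm Ca_w}^{1/2}$.

The balance behind the square root is between flow channels and the stuck fluid that separates them. Tallakstad *et al.* [3] used such a balance in their scaling argument for the pressure gradient. Here it yields a sharp bound, including its dependence on $F$ and $M$.

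## IV. Location of the phase boundaries

### A. Upper bound on the regular lattice

Take a well-mixed state with $F<S$. Let $\phi$ be the fraction of open tubes. Let $a$ and $\bar c$ be the means of $s_e$ and $c_e$ over the blocked tubes. Then $S=\phi F+(1-\phi)a$, so that $a>S$ and

$$\phi=\frac{a-S}{a-F}.$$

Write $\mu=\mu(F)$. We have $\Delta p=\mu u$ in open tubes and $\Delta p=c$ in blocked ones. Equation (4) and the Cauchy–Schwarz inequality give

$$G=\mu J+(1-\phi)\bar c,\qquad GJ=\mu\langle u^2\rangle\ge\mu J^2/\phi .$$

The inequality is the Wiener bound for composites [14]. Eliminating $G$ gives $\bar c\ge\mu J/\phi$. Equation (3) and the concavity of $\sin\pi s$ give $\bar c\le\sin\pi a$. Therefore

$$\mu J\le\phi\sin\pi a, \tag{11}$$

which is the upper bound in Eq. (5). It holds for every $L$.

The logarithm of the expression maximized in Eq. (5) has second derivative

$$-(a-S)^{-2}+(a-F)^{-2}-\pi^2/\sin^2\pi a<0$$

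with respect to $a$. The maximum is therefore unique and nondegenerate.

### B. States that reach the bound

The lattice consists of $dL^{d-1}$ closed straight lines. Open a fraction $\phi$ of them, chosen to form a connected set, and fill them with composition $F$. In each remaining tube place an arc of length $a$ with $c=G$. This is possible whenever $G\le\sin\pi a$.

The uniform drop $\Delta p=G$ then solves all equations, with $J=\phi G/\mu$. The available values of $\phi$ become dense as $L\to\infty$, which completes the proof of Eq. (5).

Straight lines are not essential. Equality in Eq. (11) requires equal currents in all open tubes, so each node must have as many open tubes entering as leaving. Every pattern obeying this ice rule works.

**Stability.** Let $F=0$ and $J<J^*(S)$. We may take $a>1/2$ and $G<\sin\pi a$, and center each arc at $\xi_0\in(0,1/4)$. A downstream shift $y$ of the fluid then increases $c$, so the stiffness $c'(y)$ is positive.

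These arcs cover the ends of their tubes. Insert a thin wetting plug at both ends, and move the two interior menisci to restore $s$ and $c$. This can be done because the Jacobian of $(s,c)$ with respect to their positions is, up to sign, the stiffness. For thin plugs the stiffness remains positive. Under small shifts only wetting fluid now passes the nodes, and the node rule plays no role.

Let $\delta$ denote deviations from this state, and choose the time unit so that $\dot y_e=u_e$. The function

$$U=\sum_{\rm blocked}\int_0^{y_e}[c_e(y)-G]\,dy$$

has a strict minimum at $y=0$. The field $\delta u$ obeys Kirchhoff's law and has zero mean, so $\sum\delta u\,\delta\Delta p=0$. Equation (2) then gives

$$\dot U=\sum_e\delta u_e\,\delta c_e=-\sum_e\mu(s_e)\,(\delta u_e)^2 .$$

Small shifts therefore stay small, and their motion dies out, for every $M>0$.

### C. Motion beyond the boundary

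Let $J>J^*(S)$. Choose a point $(S_0,J_0)$ on the curve (7), with parameter $a$, such that $S_0<S$ and $J_0\le J$. We show that *every* instantaneous configuration satisfies

$$\frac AJ\ge\frac{\pi|\cos\pi a|}{5\pi+|M-1|}\,(S-S_0). \tag{12}$$

The proof uses only Eqs. (2)–(4). Multiplying $u$, $\Delta p$ and $c$ by $J_0/J$ preserves these relations and the ratio $A/J$. We may therefore assume $J=J_0<1$.

Equations (2) and (4) give

$$\langle\mu(s)u^2\rangle+\langle uc\rangle=J_0\big[\langle\mu(s)u\rangle+\langle c\rangle\big].$$

Since $|c|\le\sin\pi s\le\pi s$, it follows that

$$\langle\mu(s)u^2\rangle\le J_0^2+J_0\langle\sin\pi s\rangle+(\pi+|M-1|)A. \tag{13}$$

Put $g=\sin\pi a$, $\lambda=\pi J_0|\cos\pi a|$ and

$$\psi(s)=g^2-J_0\sin\pi s-\lambda s .$$

Equation (7) implies $\psi(a)=\psi'(a)=0$ and $(g-J_0)^2=\lambda S_0$. The function $\psi$ is convex on $[0,1]$, so $\psi\ge0$ there. Since $J_0\le g$, we also have $\psi(s)\ge g^2(1-\tau)$ with $\tau=2\pi s/g$.

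It follows that every tube satisfies

$$\mu(s)u^2-2gu+4\pi s|u|+\psi(s)\ge0. \tag{14}$$

This is immediate if $u\le0$ or $\tau\ge1$. Otherwise $\mu(s)\ge1-s\ge1-\tau$, and the left side is at least $(1-\tau)(u-g)^2$.

Averaging Eq. (14) and inserting Eq. (13) gives $\lambda(S-S_0)\le(5\pi+|M-1|)A$, which is Eq. (12). Beyond the boundary, arrest is thus impossible at any observation time. Note that the bound concerns motion of the nonwetting fluid in either direction, not its net flux.

### D. Upper bound for random networks

On the infinite lattice, let brackets include the expectation. With $w=V/\pi P$, define

$$\kappa=\sup_\theta\frac{\langle\theta\rangle^2}{\langle R\theta^2\rangle\,\langle V1_{\theta\ne0}\rangle},\qquad b=\inf_p\langle w\,|1+\nabla p|\rangle. \tag{15}$$

Here $\theta$ ranges over square-integrable, divergence-free random flows whose joint distribution with the medium is translation invariant. The potential $p(x)$ ranges over bounded, translation-covariant functions of the medium near $x$.

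The constant $\kappa$ is the best conductance per open volume, in the spirit of the optimal design problem of Kohn and Strang [15]. The constant $b$ is the least wetting volume needed to block a unit gradient. We have $0<\kappa\le1/\min(RV)$ and $b\ge\min w$. On the regular lattice $\kappa=1$ and $b=1/\pi$.

We use two standard facts about translation-invariant, ergodic, square-integrable fields of zero mean [16,17], in their lattice form.

- **(H1)** A curl-free field that is a function of the medium is a mean-square limit of gradients of bounded local functions.
- **(H2)** A divergence-free field equals ${\rm div}\,\sigma$ for an antisymmetric field $\sigma$. After its average over a cube of side $\Lambda$ is subtracted, the mean square of $\sigma$ on that cube is $o(\Lambda^2)$.

Take well-mixed states with given $S$, $F$ and $J$ on a sequence of growing lattices. Let $v$ be the volume fraction of open tubes, and write $\mu=\mu(F)$. Equation (4) gives

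$$\mu\langle Ru^2\rangle=GJ,\qquad G=\mu\langle Ru\rangle+\langle c\rangle\le(\mu GJ\max R)^{1/2}+\max P.$$

Hence $G$, $\langle u^2\rangle$ and $\langle\Delta p^2\rangle$ are bounded.

Viewed from a uniformly chosen node, a subsequence of these states converges in distribution to a translation-invariant state. First moments converge, and $\langle Ru^2\rangle$ can only decrease in the limit. The definition of $\kappa$ then gives $J^2\le\kappa vGJ/\mu$, that is,

$$\mu J\le\kappa vG. \tag{16}$$

The field $\Delta p/G-1$ is curl free with zero mean, and so is its conditional expectation given the medium. Jensen's inequality and (H1) give $\langle w|\Delta p|\rangle\ge bG$. By the Cauchy–Schwarz inequality and Eq. (16), the open tubes contribute at most

$${\rm const}\times(v\mu GJ)^{1/2}\le CvG$$

to this average, where $C$ depends only on the medium.

In a blocked tube, Eq. (3) implies $V(1-s)\ge w|\Delta p|$. Counting the wetting fluid therefore gives

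$$1-S\ge(1-F)v+(b-Cv)G .$$

In particular $v\le(1-S)/(1-F)$. The product of the two terms on the right is at most $(1-S)^2/4$. With Eq. (16) we obtain

$$(1-F)\,\mu(F)\,J\le\frac{\kappa(1-S)^2}{4\,[\,b-C(1-S)/(1-F)\,]} \tag{17}$$

whenever the denominator is positive. This is the upper bound in Eq. (10). It is uniform for $F$ bounded away from 1.

### E. Reaching the bound in random networks

Fix $\epsilon>0$. By ergodic decomposition and the Cauchy–Schwarz inequality, there is an ergodic flow $\theta$ with $\langle\theta\rangle>0$ whose ratio in Eq. (15) exceeds $\kappa-\epsilon$. Let $j$ be its mean current vector, and put $E_0=\langle R\theta^2\rangle$ and $v_0=\langle V1_{\theta\ne0}\rangle$. We turn $\theta$ into sparse channels along which the pressure is under control.

**1. Cubes.** In a cube of side $\Lambda$, replace $\theta$ by $j+{\rm div}(\zeta\sigma)$. Here $\sigma$ is given by (H2) for $\theta-j$, and $\zeta$ falls from 1 to 0 across a surface layer of thickness $\eta\Lambda$. The new flow is divergence free. It equals $\theta$ in the core of the cube and $j$ at the surface.

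As $\Lambda\to\infty$, its expected dissipation per tube is at most $E_0+O(\eta)+\eta^{-2}o(1)$. Its expected open volume per tube is at most $v_0+O(\eta)$.

Among all divergence-free flows in the cube that equal $j$ at the surface, now choose one that minimizes dissipation$/E_0$ plus open volume$/v_0$. This choice depends only on the medium in the cube. For suitable fixed $\eta$ and $\Lambda$, its expected values per tube satisfy $E_1/E_0+v_1/v_0\le2+2\epsilon$. Hence

$$E_1v_1\le(1+\epsilon)^2E_0v_0 .$$

**2. Wires.** Take a cylinder along $j$, of radius $W\gg\Lambda$ and length $n\gg W$, containing $N$ tubes. The uniform field $j$ inside it defines a lattice flow: each tube carries the flux through its dual face. This flow has a total current $I$ and obeys Kirchhoff's law except at the two ends.

Route the current from each end to a terminal node, through a connection that includes a single-file section. The cost of this does not grow with $n$. In each cube of a fixed partition lying inside the cylinder, substitute the flow from step 1. We call the support of the resulting flow a *wire*.

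Let the terminals differ by the lattice vector $t$, and put $h=\sum_it_i$. Then $Ih/N\to\langle\theta\rangle$ as first $n$ and then $W$ tend to infinity.

Fix $W$ large. By the law of large numbers, the dissipation is at most $(1+\epsilon)NE_1$ with probability tending to one as $n\to\infty$. By Thomson's principle, the resistance of the wire is then at most

$$\rho=(1+\epsilon)NE_1/I^2 .$$

In the exceptional cases, open all tubes in a cylinder that is wider by a factor independent of $n$. A large enough factor brings the resistance below $\rho$ for any medium. The effect on the expected volume $\bar V$ of the wire is negligible for large $n$, so $\bar V\le(1+\epsilon)Nv_1$. We may therefore fix $n$ such that

$$\frac{h^2}{\rho\bar V}\ge\kappa-O(\epsilon). \tag{18}$$

**3. Chains.** Take $L$ to be a large multiple of the greatest common divisor of the components of $t$. Join wires end to end until they close around the periodic lattice.

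Draw each single-file section out sideways into a hairpin. Lengthening a hairpin by one step changes its resistance by a bounded amount. We can therefore keep the resistance of the first $m$ wires within a constant of $m\rho$, for all $m$. A hairpin needs $O(\rho)$ tubes. This is a fraction $O(W^{2-2d})$ of the wire, so Eq. (18) is preserved.

The chain carries the current $(Gh/\mu\rho)[1+O(1/L)]$. The pressure at its terminals follows the imposed linear profile to within a constant times $G$. By the maximum principle, the same holds inside each wire. Thus $p$ can be taken bounded on the chain, uniformly in $L$.

Disjoint chains can be placed at any sufficiently small volume fraction $v$. Each wire contributes $h$ times its current to $\sum_eu_e$. For large $L$, Eq. (18) therefore gives

$$\mu J\ge[\kappa-O(\epsilon)]\,vG. \tag{19}$$

**4. Blocked tubes.** On all nodes outside the chains, let $p$ be a bounded local function that comes within $\epsilon$ of the infimum $b$. Then

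$$|\Delta p_e|\le C_\epsilon G,\qquad \langle w|\Delta p|\rangle\le(b+\epsilon+C_\epsilon v)\,G,$$

with $C_\epsilon$ independent of $v$, $G$ and $L$.

Fill the chains with composition $F$. By Eq. (3), every other tube can be held at rest by the wetting fraction

$$\frac1\pi\arcsin\frac{|\Delta p|}P=\frac{|\Delta p|}{\pi P}\,[1+O(G^2)],$$

or by any larger fraction up to $1/2$. Now choose

$$v=\frac{1-S}{2(1-F)},\qquad G=\frac{1-S}{2(b+2\epsilon)} .$$

For $S$ close to 1, the wetting volume required is less than $1-S$. The remainder is added to the blocked tubes. Inserting $v$ and $G$ in Eq. (19), and letting $S\to1$ and then $\epsilon\to0$, completes the proof of Eq. (10).

## V. Order of the transitions

At fixed $S$, let $F_{\min}(J)$ be the least fractional flow of a well-mixed state at flux $J$. The uniform mixture $F=S$ exists at every flux. Hence $F_{\min}$ is the infimum of those $F<S$ for which $J\le J_+(F,S)$, or $S$ if there are none. It vanishes below $J^*(S)$. A jump in $F_{\min}$ means that the system has no nearby well-mixed state to move to.

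On the regular lattice, define

$$D(F)=\ln\frac{J_+(F,S)}{J^*(S)} .$$

By Eq. (5), $D$ is a maximum over $a$ of functions that depend on $F$ through $-\ln(a-F)-\ln\mu(F)$. Each of these has second derivative at least 1. The maximizer is nondegenerate, so $D$ is smooth, and $D''\ge1$. Furthermore,

$$D(0)=0,\qquad D'(0)=\frac1a-(M-1)=M_t-M, \tag{20}$$

with $a$ given by Eq. (7). There are three cases.

1. For $M<M_t$, the function $D$ increases strictly and $F_{\min}$ is continuous. Near the onset,
$$F_{\min}\simeq\frac{\ln(J/J^*)}{M_t-M}.$$

2. For $M=M_t$, the onset is still continuous, but its exponent changes from 1 to $1/2$:
$$F_{\min}\simeq\left[\frac{2\ln(J/J^*)}{D''(0)}\right]^{1/2}.$$

3. For $M>M_t$, the function $D$ is negative on an interval $(0,F_j)$. Here $F_j$ is its positive zero, or $S$ if it has none. No well-mixed state with $J\ge J^*$ has a fractional flow in this interval, and $F_{\min}$ jumps from 0 to $F_j$. Close to $M_t$,
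$$F_j\simeq\frac{2(M-M_t)}{D''(0)}.$$

Equation (9) is thus a tricritical line. The transition is continuous at all saturations when $M\le2$, and first order at all saturations when $M\ge3$. For the nonwetting boundary, replace $M$ by $1/M$ and $S$ by $1-S$.

The two terms in Eq. (20) have a simple meaning. Released fluid is stored in the open tubes, which lets the blocked tubes move to a filling at which they hold more pressure. It also changes the viscosity of the stream, and at fixed flux this changes the pressure they must hold. The transition is first order when the second effect wins.

For a random network, fix $y=J/J^*(S)>1$ and let $S\to1$. By Eqs. (10) and (17), $F_{\min}$ converges to the unique root in $(0,1)$ of

$$(1-F)\,[1+(M-1)F]=1/y. \tag{21}$$

Letting $y$ decrease to 1 gives the limiting jump

$$F_j=\begin{cases}0,&M\le2,\\[3pt] \dfrac{M-2}{M-1},&M>2.\end{cases} \tag{22}$$

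For $M>2$ the discontinuity is already present before the limit is taken. Indeed, the left side of Eq. (21) exceeds 1 on $(0,F_j)$. By Eq. (17), any closed subinterval of $(0,F_j)$ is therefore forbidden for $J\ge J^*$, once $S$ is close enough to 1. Neither the threshold $M=2$ nor the jump (22) depends on the disorder or the dimension.

At $S=0.3$, Ref. [6] found a continuous or weakly first-order transition for $M=1$ and a first-order one for $M=10$. Equation (9) gives $M_t\approx2.6$ at that saturation. The agreement is qualitative only, since those simulations have finite bubbles and mobilize well inside our boundary.

The results of this section concern the existence of well-mixed states. We have not examined their stability for $F>0$. They do not cover time-dependent ganglion motion, or flows that split into separate circuits of different composition.

## VI. Conclusion

We have determined how far single-phase flow can extend in the Washburn network model. On the regular lattice the limit is the explicit curve (7), for every dimension, viscosity ratio and node rule. Stable pinned states exist below it, and the trapped fluid cannot come to rest above it. On random networks the limiting flux is quadratic in the saturation of the moving fluid at small Ca, with the prefactor given by Eq. (15).

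For well-mixed flow, the order of the transition changes at the tricritical ratio (9). At small Ca this ratio is 2 on regular and random networks alike, and the fractional flow jumps by $(M-2)/(M-1)$ above it.

The boundaries simulated in Ref. [6] lie far inside the regular-lattice curve, by orders of magnitude in Ca at intermediate saturations. Predicting which pinned state a given preparation selects remains an open problem.
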